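\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{{\cal K}}
\newcommand{\F}{{\cal F}}
\newcommand{\N}{{\cal N}}
\newcommand{\M}{{\cal M}}
\newcommand{\te}{\tilde e}

\begin{document}

\begin{center}
{\large\bf Unitary Mass Terms for Massive Gravity in Three Dimensions}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all the mass terms that can be added to the linearized new massive gravity in three dimensions, with or without the gravitational Chern-Simons term, without producing a ghost or a tachyon. The mass matrix has 21 free parameters, and neither Lorentz nor rotation symmetry is assumed. Every mass matrix of rank five or six is shown to be non-unitary, which contains the no-go result of Nakasone and Oda for the Pauli-Fierz term as a special case. The unitary mass matrices form five classes, which we give with necessary and sufficient inequalities. In two of them the graviton masses are changed. Thus an explicit graviton mass can coexist with the higher-derivative terms if it breaks Lorentz invariance in the right way.
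\end{abstract}

\section{Introduction}

A graviton mass is the simplest modification of gravity at long distances, and it is a delicate one. The metric has more components than a massive spin 2 particle has polarizations, and a mass term tends to turn the extra components into ghosts. With the Einstein-Hilbert kinetic term and Lorentz invariance, this singles out the Pauli-Fierz term \cite{FP}. There are more possibilities once Lorentz invariance is given up. Among them are the ghost condensate \cite{ACLM} and several phases of the rotation-invariant mass term studied by Rubakov and Dubovsky \cite{Rubakov,Dubovsky}, for which nonlinear potentials have also been classified \cite{CNP}.

In three dimensions the graviton can acquire a mass with diffeomorphism invariance intact. One may add to the Einstein-Hilbert action of the opposite sign the gravitational Chern-Simons term \cite{DJT}, the curvature-squared term of the new massive gravity, or both \cite{BHT}. The unitary diffeomorphism-invariant models with these terms have been classified in \cite{Ohta}.

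Attempts to combine these mechanisms with an explicit mass have had negative results. The Pauli-Fierz term was added to the topologically massive gravity in \cite{Pinheiro}, and the model was later found to suffer from ghosts or complex masses \cite{DT,Accioly}. Nakasone and Oda \cite{NO} found that the same term spoils the unitarity of the new massive gravity, and argued that the Chern-Simons term does not restore it. G\"ull\"u and Tekin \cite{GT} treated general quadratic gravity with the Pauli-Fierz term and again found a ghost in flat space. These results concern one line in the 21-dimensional space of mass terms, while \cite{ACLM,Rubakov,Dubovsky,CNP} concern the ordinary Einstein-Hilbert kinetic term. To our knowledge it has not been determined whether any mass term can change the graviton masses of the new massive gravity and keep it unitary.

The purpose of this article is to decide the unitarity of the model of \cite{NO} for an arbitrary mass matrix. We prove that the no-go result extends to every mass matrix of rank five or six, and we list all the unitary mass matrices of lower rank. The simplest one that changes the spectrum is $-\frac{m^2}{4}h_{ij}h_{ij}$ with $m^2>0$. In the absence of the Chern-Simons term, it turns the two gravitons of squared mass $M^2$ into gravitons of squared masses $M^2$ and $M^2+m^2/2$.

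In the next section, we compute the propagator of the theory without mass term between conserved sources. In the third section, we add a general mass term and derive a formula which counts the unphysical poles. In the fourth section, we evaluate this formula at small momentum and exclude most mass terms. In the final section, we solve the remaining cases and obtain the classification.

\section{Propagator between conserved sources}

We take the signature $(-,+,+)$, write $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$, and consider
\begin{eqnarray}
S&=&\int d^3x\Big[\sqrt{-g}\Big\{-R+\frac{1}{M^2}\Big(R_{\mu\nu}R^{\mu\nu}-\frac38R^2\Big)\Big\}
-\frac14h_{\mu\nu}\M^{\mu\nu,\rho\sigma}h_{\rho\sigma}\nonumber\\
&&+\frac1\mu\varepsilon^{\mu\nu\rho}\Gamma^\sigma_{\mu\lambda}
\Big(\partial_\nu\Gamma^\lambda_{\sigma\rho}+\frac23\Gamma^\lambda_{\nu\tau}\Gamma^\tau_{\rho\sigma}\Big)\Big].
\label{action}
\end{eqnarray}
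Here $0<M^2<\infty$, the coefficient $1/\mu$ is any real number including zero, and $\M$ is any constant real symmetric $6\times6$ matrix. The quadratic Lagrangian is $\frac14h\K h$, where \cite{NO}
\begin{equation}
\K={\cal O}-\M,\qquad
{\cal O}=\Box\Big[\Big(\frac{\Box}{M^2}+\frac{2{\cal C}}{\mu}-1\Big)P^{(2)}+P^{(0,s)}\Big].
\end{equation}
The operators $P^{(2)}$ and $P^{(0,s)}$ project onto the traceless and the trace part of transverse tensors. The operator ${\cal C}$ is the curl on transverse traceless tensors, with ${\cal C}^2=\Box$. Its sign is a convention which can be absorbed in $\mu$.

We write the momentum as $p^\mu=(\omega,ke^i)$, with $k>0$ and $e$ a unit spatial vector, and put $s=\omega^2-k^2$. A tilde denotes rotation of a spatial vector by a right angle, and $t=(1,0,0)$. For vectors, $xy$ is the tensor product and $x\circ y=xy+yx$. With $\ell=kt+\omega e$, the general conserved symmetric tensor is
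\begin{equation}
T=Q(\omega)\tau=\rho\,\ell\ell+j\,\ell\circ\te+\sigma\,\te\te,\qquad\tau=(\rho,j,\sigma).
\label{Q}
\end{equation}
Gauge invariance allows us to write ${\cal O}=-QG^{-1}Q^T$. The $3\times3$ matrix $G$ is the propagator between conserved sources, and as a Hermitian form it is
\begin{equation}
G=\frac1s\,\bar T\Big[\frac{\beta+2{\cal C}/\mu}{\Delta}P^{(2)}-P^{(0,s)}\Big]T,
\qquad\beta=1-\frac{s}{M^2},\quad\Delta=\beta^2-\frac{4s}{\mu^2}.
\label{G1}
\end{equation}
Note that $\Delta=(1-s/m_+^2)(1-s/m_-^2)$, where $m_\pm=\sqrt{M^2+M^4/\mu^2}\pm M^2/\mu$ are the graviton masses of \cite{BHT}.

Let $\chi=s\rho-\sigma$. In the orthonormal frame $(\ell/\sqrt s,\te)$ we have
\begin{eqnarray}
&&\bar TP^{(2)}T=\tfrac12|\chi|^2+2s|j|^2,\qquad
\bar TP^{(0,s)}T=\tfrac12|s\rho+\sigma|^2,\nonumber\\
&&\bar T{\cal C}P^{(2)}T=2s\,{\rm Im}(\bar\chi j).
\end{eqnarray}
Substituting these in (\ref{G1}) and completing the square gives
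\begin{equation}
G=\frac{2\beta}{\Delta}\Big|j+\frac{i\chi}{\mu\beta}\Big|^2+\frac{|\chi|^2}{2M^2\beta}-2\,{\rm Re}(\bar\rho\sigma).
\label{G2}
\end{equation}
The last two terms make a form in $(\rho,\sigma)$ with determinant $-1/\beta$. We denote by $n_+$ and $n_-$ the numbers of positive and negative eigenvalues of a form. It follows that
\begin{equation}
\det G=-\frac2\Delta,\qquad n_+(G)=2\ \ (\omega=0),\qquad n_+(G)=0\ \ (s>\max m_\pm^2).
\label{Gprop}
\end{equation}

Two special values of $G$ will be needed. On $T=\te\te$ it equals
\begin{equation}
\gamma(s)=\frac{\beta/M^2+4/\mu^2}{2\Delta}
=\frac{1}{2(m_++m_-)}\Big[\frac{m_-}{m_+^2-s}+\frac{m_+}{m_-^2-s}\Big].
\label{gamma}
\end{equation}
As $k$ goes from $0$ to $\infty$, the function $\gamma(-k^2)$ decreases to zero from
\begin{equation}
\gamma_0=\frac1{2M^2}+\frac2{\mu^2}.
\end{equation}
At $\omega=0$ a conserved tensor is $T=E\,tt+J\,t\circ\te+\sigma\,\te\te$, with $E=k^2\rho$ and $J=kj$. On these static tensors
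\begin{equation}
G=\gamma(-k^2)|E+\sigma|^2+\frac2{k^2}\Big(\frac\beta\Delta|J|^2-{\rm Re}(\bar E\sigma)\Big)
-\frac{4}{\mu k\Delta}{\rm Im}\big((\bar E+\bar\sigma)J\big).
\label{static}
\end{equation}

\section{Massive gravity with a general mass term}

Let us first state the criterion of unitarity. At fixed $k$ and $e$, $\K(\omega)$ is a polynomial matrix which is Hermitian for real $\omega$. If the mass term leaves a gauge symmetry, we remove the gauge variables from the action by a unimodular change of variables, that is, by a polynomial matrix with constant nonzero determinant. This leaves a matrix $\K_{\rm red}$ whose determinant does not vanish identically, and the propagator is $-\K_{\rm red}^{-1}$. By Rellich's theorem \cite{Rellich}, the eigenvalues $\lambda_i(\omega)$ of $\K_{\rm red}$ and their projections can be chosen analytic on the real axis. The absence of tachyons and ghosts then means the following:
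\begin{enumerate}
\item All zeros of $\det\K_{\rm red}$ are real.
\item Each zero $\omega_0\ne0$ of each $\lambda_i$ is simple, with $\omega_0\lambda_i'(\omega_0)>0$.
\item A zero of $\lambda_i$ at $\omega=0$ is either simple, or double with $\lambda_i''(0)>0$.
\end{enumerate}
The second condition says that an oscillator has positive energy. The third allows a mode of zero frequency if, like a free particle of positive mass, it has non-negative energy. We call the theory {\it unitary} if these conditions hold for almost every spatial momentum. Energy always refers to the time direction $t$.

The conditions can be tested by a single integer. Suppose that $\det\K_{\rm red}$ has no zero on the circle $|\omega|=\Omega$ and has $Z$ zeros inside it, counted with multiplicity. Define
\begin{equation}
2\N=Z-\big[n_+(\K(\Omega))+n_+(\K(-\Omega))-2n_+(\K(0))\big].
\label{Ndef}
\end{equation}
A real zero $\omega_0\neq0$ of $\lambda_i$ contributes $+1$ to the bracket if $\lambda_i$ changes from negative to positive as $|\omega|$ increases, and $-1$ or $0$ otherwise. A zero at the origin contributes $1$ if its order is odd, $2$ if it is a local minimum, and $0$ if it is a local maximum. A non-real zero contributes nothing. Comparing with the multiplicities, we see that $\N\ge0$, and that $\N=0$ if and only if the three conditions hold inside the circle. This way of counting is standard in the theory of the sign characteristic \cite{GLR,MNTX}, and eigenvalue crossings were used to detect ghosts in massive gravity in \cite{Dubovsky}.

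We now express $\N$ through the mass matrix. Let $W$ be the image of $\M$, so that $\dim W={\rm rank}\,\M$. This is the space of stress tensors which the mass term can supply. It carries the non-degenerate real symmetric form
\begin{equation}
U(\M h,\M h')=h\M h'.
\end{equation}
Conversely, any subspace $W$ with a non-degenerate form $U$ defines a mass matrix $\M=BU^{-1}B^T$, where $B$ is the inclusion of $W$. We abbreviate $U(T,T)$ to $U(T)$.

The conserved tensors in $W$ form the kernel $W(\omega)$ of the divergence
\begin{equation}
\Pi(\omega):W\to\mathbb C^3,\qquad(\Pi T)^\mu=\omega T^{0\mu}-k\,e_iT^{i\mu}.
\end{equation}
Let $d$ be the dimension of $W(\omega)$ for generic $\omega$, and write $\dim W(0)=d+r$. Let $a(\omega)$ be the greatest common divisor of the largest non-vanishing minors of $\Pi$. It is the product of the nonzero invariant factors of $\Pi$. Exactly $r$ of these vanish at $\omega=0$, so $r\le\deg a$.

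We also use the existence of a minimal basis of the generic kernel \cite{Forney}. This is a set of $d$ real polynomial vectors $T_b(\omega)$, of degrees $\nu_b$, which are independent at every $\omega$ and have independent leading coefficients. We put $\nu=\sum_b\nu_b$. Since $\Pi$ is homogeneous in $(\omega,k)$, the integers $d$, $r$, $\deg a$ and $\nu$ do not depend on $k$. Finally, let $\F(\omega)$ be the $d\times d$ matrix of the form $U+G$ in this basis, and let
\begin{equation}
n_0=n_+\big((U+G)|_{W(0)}\big).
\end{equation}

With $A=(Q,-B)$ and $H=G\oplus U$, we have $\K=-AH^{-1}A^T$. The kernel of $A$ is identified with $W(\omega)$, and $H$ restricts there to $U+G$. The map that sends a general symmetric tensor to its components $(T^{00}/k^2,T^{0i}\te_i/k,T^{ij}\te_i\te_j)$ together with its divergence is unimodular. It brings $A$ to a block triangular form with diagonal blocks ${\bf 1}_3$ and $-\Pi$. The Smith form of $A$ is therefore
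\begin{equation}
A=P_1\begin{pmatrix}\Lambda&0\\0&0\end{pmatrix}P_2,\qquad\det\Lambda=a,
\end{equation}
with real unimodular $P_1$ and $P_2$.

Put $H'=(P_2^{-1})^THP_2^{-1}$. The last $d$ columns of $P_2^{-1}$ form a basis of the generic kernel that is independent at every $\omega$. Hence the block $H'_{22}$ equals $\F$ up to a unimodular change of basis. Assume that $\det\F\not\equiv0$, which we shall verify in each application. Jacobi's identity $\det(H'^{-1})_{11}=\det H'_{22}/\det H'$ and (\ref{Gprop}) show that $\K_{\rm red}=-\Lambda(H'^{-1})_{11}\Lambda$, with
\begin{equation}
\det\K_{\rm red}={\rm const}\cdot\Delta\,a^2\det\F.
\label{det}
\end{equation}

For real $\omega$ with $\Delta\neq0$, we next count in two ways the positive eigenvalues of the bordered matrix
$\left(\begin{smallmatrix}0&A\\A^T&H\end{smallmatrix}\right)$.
Eliminating the second block gives $n_+(H)+n_+(\K)$. On the other hand, $A$ pairs the first block with a complement of $\ker A$ into ${\rm rank}\,A$ hyperbolic planes. Splitting these off gives ${\rm rank}\,A+n_+(H|_{\ker A})$, as in \cite{CC}. Since ${\rm rank}\,A=3+\dim W-\dim W(\omega)$, we obtain
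\begin{equation}
n_+(\K(\omega))={\rm const}-n_+(G)-\dim W(\omega)+n_+\big((U+G)|_{W(\omega)}\big).
\label{inertia}
\end{equation}

Choose a circle which encloses the zeros of $a$ and the four zeros of $\Delta$, and on which $\det\F\ne0$. Let $w$ be the winding number of $\det\F$ along it. Eq.~(\ref{det}) gives $Z=4+2\deg a+w$. By (\ref{Gprop}) and (\ref{inertia}), the bracket in (\ref{Ndef}) is $4+2r-2n_0+n_+(\F(\Omega))+n_+(\F(-\Omega))$. We thus arrive at the counting formula
\begin{equation}
\N=\deg a-r+n_0+\tfrac12\big[w-n_+(\F(\Omega))-n_+(\F(-\Omega))\big].
\label{count}
\end{equation}

\section{Exclusion of mass terms at small momentum}

Let $V$ be the three-dimensional space of purely spatial tensors, and $V_0$ its traceless subspace. In this section we show that unitarity leaves only the possibilities
\begin{equation}
d=0,\qquad\mbox{or}\qquad V\subset W\ \mbox{ and }\ \dim W\le4.
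\label{alternative}
\end{equation}
Here and below, finitely many exceptional directions $e$ are discarded. In a unitary theory, almost every direction admits a sequence $k\to0$ on which $\N=0$, and we work with such directions.

We take the minimal basis homogeneous in $(\omega,k)$ and expand it in $v=k/\omega$:
\begin{equation}
\omega^{-\nu_b}T_b=X_b+vX_b'+O(v^2).
\label{expand}
\end{equation}
By conservation, the $X_b$ are spatial. They span a $d$-dimensional space $W_\infty\subset W\cap V$, on which we extend $X\mapsto X'$ linearly. Conservation also gives
\begin{equation}
X'^{00}=0,\qquad X'^{0i}=X^{ij}e_j,
\label{prime}
\end{equation}
and shows that the $00$ component of (\ref{expand}) is $v^2X_b(e,e)+O(v^3)$, where $X(x,y)=X^{ij}x_iy_j$.

Let $U_0$ be the restriction of $U$ to $W_\infty$, and let $U_1(X,Y)=U(X',Y)+U(X,Y')$. Define $D$ as the null space of the restriction of $U_1$ to $V_0\cap\ker U_0$. We decompose
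\begin{equation}
W_\infty=Y_1\oplus Y_2\oplus Y_3\oplus D,
\end{equation}
in such a way that $Y_3\oplus D=V_0\cap\ker U_0$ and $Y_2\oplus Y_3\oplus D=\ker U_0$. Note that $\dim Y_2\le1$.

Now set $k=\epsilon^5$ and $\omega=\zeta/\epsilon^2$ with $|\zeta|=1$, so that $v=\epsilon^7/\zeta$. In (\ref{G1}) we have $\beta/(s\Delta)=-M^2/\omega^4+O(\omega^{-6})$, and the term with ${\cal C}$ is $O(\omega^{-5})$. Denoting the traceless part by a hat, we find that the matrix $\omega^{-\nu_b-\nu_c}\F_{bc}$ represents the form
\begin{equation}
U_0-\frac{\epsilon^4}{2\zeta^2}\,{\rm tr}X\,{\rm tr}Y+\frac{\epsilon^7}{\zeta}\,U_1
-\frac{M^2\epsilon^8}{\zeta^4}\,\hat X^{ij}\hat Y^{ij}+O(\epsilon^{10})
\end{equation}
on $W_\infty$, uniformly in $\zeta$.

Rescale the four summands of $W_\infty$ by $1$, $\epsilon^{-2}$, $\epsilon^{-7/2}$ and $\epsilon^{-4}$. Before rescaling, the $Y_1Y_2$ entries are $O(\epsilon^4)$, the $Y_3D$ entries are $O(\epsilon^8)$, and the other off-diagonal blocks are $O(\epsilon^7)$. All of them therefore tend to zero after rescaling. The limit is block diagonal, with the non-degenerate blocks
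\begin{equation}
U_0|_{Y_1},\qquad-\frac{{\rm tr}X\,{\rm tr}Y}{2\zeta^2}\Big|_{Y_2},\qquad
\frac{U_1}{\zeta}\Big|_{Y_3},\qquad-\frac{M^2X^{ij}Y^{ij}}{\zeta^4}\Big|_D.
\end{equation}
For small $\epsilon$ the counting formula thus applies with $\Omega=\epsilon^{-2}$, and
\begin{eqnarray}
&&w=2\nu-2\dim Y_2-\dim Y_3-4\dim D,\nonumber\\
&&n_+(\F(\Omega))+n_+(\F(-\Omega))=2n_+(U_0)+\dim Y_3.
\end{eqnarray}
Let $\delta=d+r-n_0$ be the number of non-positive eigenvalues of $U+G$ on $W(0)$. Then (\ref{count}) becomes
\begin{equation}
\N=\deg a+\nu+n_-(U_0)-\dim D-\delta.
\label{master}
\end{equation}
By (\ref{static}), on static tensors we have
\begin{equation}
k^2(U+G)\longrightarrow2\big(|J|^2-{\rm Re}(\bar E\sigma)\big)\qquad(k\to0).
\label{limit}
\end{equation}
The limiting form has signature $(+,+,-)$, so $\delta\le1$ for small $k$.

As an example, the Pauli-Fierz term has $U(T)=m^{-2}(T_{\mu\nu}T^{\mu\nu}-\frac12(T^\mu_\mu)^2)$. In this case $a=1$, $\nu=3$, $\delta=1$, $U_0=m^{-2}\hat X^{ij}\hat Y^{ij}$ and $D=0$. Hence $\N=2$ for $m^2>0$ and $\N=4$ for $m^2<0$, whatever $\mu$ is. This is the no-go result of \cite{NO}.

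In general, (\ref{master}) shows that a large $\nu$ must be compensated by $D$. But $D$ is restricted by the non-degeneracy of $U$, as follows. Let $W^\circ$ be the subspace of $W$ on which $T^{00}=0$, and let $\pi(T)=T^{0i}$. Suppose that
\begin{equation}
V_0\subset W,\qquad U(V_0,W\cap V)=0.
\label{hyp}
\end{equation}
Then $U$ induces a bilinear pairing ${\cal B}$ between $V_0$ and $\pi(W^\circ)$. This pairing is nonzero, because $W^\circ$ has codimension at most one in $W$ and so cannot be $U$-orthogonal to the plane $V_0$. For $X\in D$, the relation $U_1(X,X)=0$ and (\ref{prime}) give
\begin{equation}
{\cal B}(X,Xe)=0.
\end{equation}
A nonzero $X\in V_0$ is an invertible $2\times2$ matrix. Consequently, under (\ref{hyp}), none of the following can hold for infinitely many directions $e$, since each would force ${\cal B}=0$.
\begin{enumerate}
\item[(a)] $D=V_0$. Indeed, for fixed $X\ne0$ the vectors $Xe$ span the plane.
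\item[(b)] $\pi(W^\circ)$ is a line, and $D$ is a line which varies with $e$. Indeed, $Xe$ spans $\pi(W^\circ)$, so ${\cal B}(X,\cdot)=0$ for two independent $X$.
\item[(c)] $e\circ\te\in D$. Indeed, ${\cal B}(e\circ\te,\te)$ is a sum of first and third harmonics in the angle of $e$, and its four Fourier coefficients determine ${\cal B}$.
\end{enumerate}
We now set $\N=0$ in (\ref{master}) and go through the possible ranks.

{\it Rank six.} The basis (\ref{Q}) is minimal, with $\nu=2+1+0=3$ and $W_\infty=V$. Hence $\dim D=2$, so $D=V_0$ and $U(V_0,V)=0$. This is excluded by (a).

{\it Rank five.} Here $W$ is defined by one equation $n_{\mu\nu}T^{\mu\nu}=0$, which on conserved tensors reads
\begin{equation}
n(\ell,\ell)\rho+2n(\ell,\te)j+n(\te,\te)\sigma=0.
\end{equation}
There are three cases.

If $n_{ij}\ne0$, we solve for $\sigma$ and obtain a minimal basis of degrees $2$ and $1$. Thus $\nu=3$, and $D=W_\infty=V_0$. Since $W\cap V$ is two-dimensional, it equals $V_0$. So (\ref{hyp}) holds, and (a) excludes this case.

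If $n_{ij}=0$ and $n_{0i}\ne0$, let $f$ be a unit spatial vector orthogonal to $n_{0i}$. Then $V\subset W$, and $\pi(W^\circ)$ is the line along $f$. Solving for $j$ gives a minimal basis of degrees $2$ and $0$, and $W_\infty$ is spanned by $ff$ and $\te\te$. Since $\nu=2$, we need $D\neq0$. Hence $D$ is spanned by $X=\te\te-ff$, and $U(X)=U(X,ff)=0$. As $e$ varies, $X$ runs over infinitely many lines of $V_0$. It follows that $U(V_0,V)=0$, and (b) excludes this case.

If only $n_{00}$ is nonzero, then $\rho=0$, $\nu=1$, and $W_\infty$ is spanned by $e\circ\te$ and $\te\te$. Suppose that $D=0$. Then (\ref{master}) requires $n_-(U_0)=0$ and $\delta=1$. But by (\ref{G2}), the form $U+G$ on $W(0)$, written in the variables $(j,\sigma)$, tends as $k\to0$ to
\begin{equation}
2\Big|j-\frac{i\sigma}{\mu}\Big|^2+\Big(U(\te\te)+\frac1{2M^2}\Big)|\sigma|^2.
\end{equation}
This is positive definite when $n_-(U_0)=0$, which gives $\delta=0$, a contradiction. Hence $e\circ\te\in D$, and $U(e\circ\te)=U(e\circ\te,\te\te)=0$. Varying $e$, we find $U(V_0,V)=0$, and (c) excludes this case.

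{\it Rank at most four.} First we show that $d\le1$. The space $W$ is annihilated by two independent forms $n$ and $n'$. If $d\ge2$, then for generic $p$ some nonzero combination of $n$ and $n'$ vanishes on all conserved tensors, and so equals $p\circ\xi$ for some $\xi$. This is impossible, since the linear factors of the members of a pencil of quadratic forms make up at most a one-parameter family of directions.

Suppose that $d=1$. If $\nu=0$, the basis vector is $\te\te$. If this happens for infinitely many $e$, then $V\subset W$, as claimed in (\ref{alternative}). It remains to exclude $\nu\ge1$, in which case $V\not\subset W$.

We claim that $D\neq0$ in this case. This follows at once from (\ref{master}) if $\deg a+\nu\ge2$. Otherwise $a=1$ and $\nu=1$. By (\ref{Q}), the basis vector then has $\rho=0$ and constant $j\ne0$, and it spans $W(0)$. Eq.~(\ref{limit}) gives $\delta=0$, so again $D\neq0$. Therefore $D=W_\infty$ is a line in $V_0$.

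Suppose that infinitely many different lines occur as $e$ varies. Then $W\cap V=V_0$ and $U$ vanishes on $V_0$, so (\ref{hyp}) holds. If $\pi(W^\circ)$ is a line, we have (b). If it is the plane, then $\dim W^\circ=4$ and $W=W^\circ$. The vanishing of $T^{00}$ then implies $X(e,e)=0$ for $X\in D$, and we have (c).

Otherwise, one line, spanned by some $X$, occurs for infinitely many $e$. The vectors $Xe$ span the plane, and $X(e,e)\ne0$ for all but finitely many $e$. Hence the map $T\mapsto T^{0\mu}$ from $W$ is onto. Since $X$ lies in its kernel, $\dim W=4$. The signed $3\times3$ minors of $\Pi$ then form a null vector of degree exactly three, which is $a$ times the minimal basis vector. Thus $\deg a+\nu=3$, whereas $\dim D+\delta\le2$. This contradicts $\N=0$ and completes the proof of (\ref{alternative}).

\section{Unitary mass terms}

In the two cases (\ref{alternative}) we can evaluate (\ref{count}) at every $k$, with a circle that encloses all the zeros. This gives conditions which are both necessary and sufficient.

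Let us begin with $V\subset W$ and $\dim W\le4$. The minimal basis is $\te\te$, and
\begin{equation}
\F=u+\gamma(s),\qquad u=U(\te\te).
\end{equation}
For $u\ne0$, $\F$ tends to $u$ at infinity. For $u=0$, it behaves as $-1/(2\omega^2)$. With $\theta=1$ for $u\ge0$ and $\theta=0$ for $u<0$, we therefore get
\begin{equation}
\N=(\deg a-r)+(n_0-\theta).
\end{equation}
Both terms are non-negative, the second because $\te\te\in W(0)$ and $\gamma(-k^2)>0$. So both must vanish.

If $W=V$, then $a=1$. Otherwise $W$ is spanned by $V$ and one tensor with $T^{ij}=0$ and $T^{0\mu}=z^\mu$, and $a\propto\omega z^0-k\,e_iz^i$. The condition $\deg a=r$ then requires $z^0=0$ or $z^i=0$.

For $W=V$ or $z^0=0$, the space $W(0)$ is spanned by $\te\te$. The condition $n_0=\theta$ says that $u\ge0$ or $u+\gamma(-k^2)\le0$. It holds for all $k$ exactly when $u\ge0$ or $u\le-\gamma_0$. By continuity, the same alternative must hold for all $e$.

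For $z^i=0$, the space $W(0)$ is spanned by $tt$ and $\te\te$. By (\ref{limit}), $n_0\ge1$ at small $k$, so we need $u\ge0$. Then $n_0=1$ exactly when the determinant of $U+G$ on $W(0)$ is non-positive.

Next we turn to $d=0$, so that $\dim W\le3$ and
\begin{equation}
\N=(\deg a-r)+n_0.
\end{equation}
Again both terms must vanish. By (\ref{limit}), $n_0=0$ requires $r\le1$. If $r=0$, the only condition is $a=1$. If $r=1$, we need $a=\omega$, and $W(0)$ is spanned by a real tensor $T_e$ with $J^2\le E\sigma$. If $\sigma=0$, then $T_e\propto tt$, and by (\ref{static}) the condition $n_0=0$ for all $k$ becomes $U(tt)\le-\gamma_0$.

If instead $\sigma\ne0$ for infinitely many $e$, the projection of $W$ to $V$ is onto, and hence bijective. Thus on $W$ the components $T^{0\mu}$ are linear functions of $X=T^{ij}$. For $X=\te\te$, the vector $T^{0i}$ is quadratic in $\te$ and orthogonal to $e$. It therefore equals $(b\cdot\te)\te^i$ for a constant spatial vector $b$. It follows that, for some symmetric $q_{ij}$,
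\begin{equation}
W=\big\{X+t\circ(Xb)+\big(X(b,b)+q_{ij}X^{ij}\big)tt\ :\ X\in V\big\}.
\label{graph}
\end{equation}
Normalized to $\sigma=1$, the tensor $T_e$ has
\begin{equation}
J=b\cdot\te,\qquad E=J^2+q(\te,\te),
\label{EJ}
\end{equation}
so $q$ is positive semi-definite. By a row operation, $\Pi T=0$ reduces to $X(ke-\omega b)=0$ and $\omega\,q_{ij}X^{ij}=0$. Hence
\begin{equation}
a\propto\omega\,q(k\te-\omega\tilde b,\,k\te-\omega\tilde b).
\end{equation}
We thus have $d=0$ and $a=\omega$ exactly when $q\ne0$ and $q\tilde b=0$.

Collecting these cases, we obtain our main result. {\it The linearized theory (\ref{action}) is unitary if and only if its mass matrix belongs to one of the following five classes.} The inequalities are required for all $e$ and all $k>0$, with $\gamma$, $\beta$ and $\Delta$ evaluated at $s=-k^2$.
\begin{enumerate}
\item[I.] $W=V$, or $W$ is spanned by $V$ and $t\circ z$ with a spatial vector $z$. Either $u\ge0$ for all $e$, or $u\le-\gamma_0$ for all $e$.
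\item[II.] $W$ is spanned by $V$ and $tt$, with $u\ge0$ and
\begin{equation}
\big(U(tt)+\gamma\big)\big(u+\gamma\big)\le\Big(U(tt,\te\te)+\gamma-\frac1{k^2}\Big)^2.
\label{classII}
\end{equation}
\item[III.] For generic $e$, $d=0$ and $a=1$. The form $U$ is arbitrary.
\item[IV.] For generic $e$, $d=0$ and $a=\omega$. Moreover $tt\in W$ and $U(tt)\le-\gamma_0$.
\item[V.] $W$ is given by (\ref{graph}), with $q\ge0$, $q\ne0$ and $q\tilde b=0$. With $E$ and $J$ as in (\ref{EJ}),
\begin{equation}
U(T_e)+\gamma(E+1)^2+\frac2{k^2}\Big(\frac\beta\Delta J^2-E\Big)\le0.
\label{classV}
\end{equation}
\end{enumerate}
In particular, a unitary mass matrix has rank at most four.

The spectrum of each class can be read from (\ref{det}). In class III, the divergence of the field equation forces $\M h=0$, so the mass term only fixes part of the gauge. An example is $(h^\mu_\mu)^2$. It is the only unitary Lorentz-invariant mass term, since all the others have rank five or six. In classes IV and V, the masses $m_\pm$ are unchanged and there is one additional mode of zero frequency. Class IV contains the ghost condensate term $\frac14m_0^2h_{00}^2$ of \cite{ACLM}, exactly in the range $0<m_0^2\le1/\gamma_0$. Class V is not empty either. Since $\beta/\Delta\le1$ and $J^2\le E$, the inequality (\ref{classV}) holds whenever $U$ is sufficiently negative.

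In classes I and II the graviton masses are changed. They are the roots in $s$ of
\begin{equation}
2u\Delta+\frac{\beta}{M^2}+\frac4{\mu^2}=0.
\label{masses}
\end{equation}
There are two gravitons for $u\neq0$ and one for $u=0$, and class II also has a mode of zero frequency. The term $-\frac{m^2}{4}h_{ij}h_{ij}$ with $m^2>0$ belongs to class I, with $W=V$ and $u=1/m^2$. It is unitary for every $M$ and $\mu$, and for $1/\mu=0$ Eq.~(\ref{masses}) gives $s=M^2$ and $s=M^2+m^2/2$. Class II contains an open subset of the ten-dimensional space of mass terms independent of $h_{0i}$, because $u>0$ and $U(tt)<-\gamma_0$ imply (\ref{classII}).

Let us compare this with the rotation-invariant mass term of \cite{Rubakov,Dubovsky},
\begin{equation}
\tfrac14\big(m_0^2h_{00}^2+2m_1^2h_{0i}h_{0i}-m_2^2h_{ij}h_{ij}+m_3^2h_{ii}h_{jj}-2m_4^2h_{00}h_{ii}\big).
\end{equation}
If $m_1\ne0$, then $W$ contains $t\circ\te$ for every $e$, and this occurs in none of the five classes. Of the phases known in Einstein gravity, therefore, only the analogue of the phase $m_1=0$ of \cite{Dubovsky} survives in the new massive gravity.

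Finally, we note the scope of the result. It concerns the linearized theory on Minkowski space with finite $M$, and does not address the number of degrees of freedom of a nonlinear completion. It also concerns normalizable perturbations on the infinite plane. On the exactly homogeneous traceless modes, $h_{ij}h_{ij}$ acts in the same way as the Pauli-Fierz term, so these modes would have to be treated separately on a spatial torus. Within this setting the classification is complete, and an explicit mass term can change the graviton masses without violating unitarity precisely when it belongs to class I or II.

\end{document}
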